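# Dual Nominal Quantifiers Giving a Cut-Free Proof System for Measure and Category

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents a cut-free sequent calculus, named AE1, for first-order logic extended with Friedman's quantifier "for almost all", in the sense of either Lebesgue measure or Baire category. The quantifier and its dual are treated as the nominal quantifiers 'new' and 'wen', which Horne, Tiu, Aman and Ciobanu designed for private names. The rules for the two quantifiers differ only in their freshness conditions, and a structural rule that copies a name reconciles these conditions. We prove cut elimination syntactically, and show that the calculus is sound and complete for totally Borel structures. The calculus is strictly stronger than the Fubini axioms usually reported as complete for this semantics, since those axioms miss an instance of the countable chain condition. In fact no finite set of axiom schemata is complete, nor is any set of schemata in a bounded number of variables.

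## 1 Introduction

This paper develops a proof theory for the quantifier "for almost all $x$". In the late 1970s, H. Friedman added this quantifier to first-order logic and interpreted it in structures on the reals whose definable relations are Borel. The exceptions that it tolerates form either a null set or a meagre set. Friedman found that both readings have the same valid sentences, and that these are recursively enumerable. The published account, due to Steinhorn [14], also presents as complete a short list of schemata built around Fubini's theorem, in the manner of Keisler's axioms for "uncountably many" [9].

Axioms of this kind give no control over the formulae that occur in a proof. The problem of finding Gentzen-style systems for generalised quantifiers, with "almost all" as a leading example, was taken up by van Lambalgen [10, 11] and by Alechina and van Lambalgen [3]. They let the quantifier range over elements independent of the parameters of a formula, and record this dependence in indexed variables. Their systems are designed to match Hilbert-style axioms. To the best of our knowledge, it has remained open whether the Borel semantics has a complete cut-free calculus.

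Our solution comes from concurrency theory. To model private names, Horne, Tiu, Aman and Ciobanu [7] replaced the self-dual nominal quantifiers of [5, 12] by a de Morgan dual pair. The quantifier $И$ ('new') creates a fresh name, while $Э$ ('wen') is an existential quantifier whose witness must be a fresh name. Their setting is linear, and they expected the pair to collapse in classical logic. However, consider their laws with *par* read as disjunction:

$$\forall x.P\to Иx.P\qquad Иx.P\to Эx.P\qquad Эx.P\to\exists x.P\qquad Иx.(P\vee Q)\to Иx.P\vee Эx.Q$$

$$Иx.Иy.P\to Иy.Иx.P\qquad Эy.Иx.P\to Иx.Эy.P\qquad Иy.\forall x.P\to\forall x.Иy.P$$

Each is true when $И$ means "for almost all" and $Э$ means "for non-negligibly many". A fresh name is then a random point, independent of everything named so far. We build the calculus AE1 on this reading and establish three results.

- Cut is admissible in AE1 (Theorem 3.2).
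- AE1 is sound and complete for both measure and category (Theorem 3.3).
- No set of schemata in a bounded number of variables axiomatises this logic (Theorem 3.4).

The last result contradicts the reported completeness of the Fubini axioms, so we also give a short separate counterexample. Friedman's notes are unpublished, and we quote the axioms from memory of [10, 14]. Theorem 3.4 does not depend on their exact form. His theorems on enumerability and on the agreement of the two readings are unaffected, and follow again from Theorem 3.3.

Several further ingredients are borrowed. Making eigenvariables depend on names is the *raising* of Miller and Tiu [12, 16]. Dual nominal quantifiers have sequent rules in the linear system PiL [1]. Our *copy* rule is the doubling step of Cauchy–Schwarz arguments, and resembles the copy lemma of information theory [17]. The cut reduction follows the pattern of Tait [15]. Building a Borel model along a tree goes back at least to Friedman [14]; see also [2, 4]. Shelah and Steinhorn [13] ruled out finite axiomatisations for certain other quantifiers. From [7] we take the dual pair and the strategy of proving splitting before cut elimination, but we use no theorem of that paper.

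**Outline.** Section 2 shows what the established axioms miss. Section 3 defines AE1 and states the main theorems. Section 4 proves splitting and cut elimination. Section 5 proves soundness and completeness. Section 6 proves that bounded schemata never suffice.

## 2 Why not the Fubini axioms?

A natural plan would be to turn the established axioms into inference rules. This section explains why that plan cannot give a complete system.

### 2.1 An established logic for measure and category

Fix a countable first-order signature with equality, and let $\alpha$ range over atoms. Formulae are given by the following grammar, up to renaming of bound variables.

$$P ::= \alpha \mid \overline{\alpha} \mid P\wedge P \mid P\vee P \mid \forall x.P \mid \exists x.P \mid Иx.P \mid Эx.P$$

We call $\overline\alpha$ a *co-atom*. Negation $\overline P$ is defined by the de Morgan laws, with $И$ dual to $Э$, and $P\to Q$ abbreviates $\overline P\vee Q$.

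Let $I=[0,1]$. The word *small* means either "Lebesgue null" throughout or "meagre" throughout. In a structure with domain $I$, the formula $Эx.P$ holds when the set defined by $P$ is not small, and $Иx.P$ holds when the set defined by $\overline P$ is small. The structure is *totally Borel* if every formula defines a Borel relation. A formula is *valid* if its universal closure holds in every totally Borel structure.

The *Fubini axioms* extend the usual axioms and rules of first-order logic with these schemata.

- (F1) $Иx.\,x\neq y$
- (F2) $Эx.\,x=x$
- (F3) $\forall x.(P\to Q)\to(Эx.P\to Эx.Q)$
- (F4) $Эx.(P\vee Q)\to Эx.P\vee Эx.Q$
- (F5) $Эx.Эy.P\to Эy.Эx.P$

### 2.2 A valid sentence that the axioms miss

Fix $n\geq1$. Let $\pi$ be a unary function symbol and $S$ an $(n+1)$-ary relation symbol, and let $\vec w,\vec w'$ be $n$-tuples of variables. Define $\mathsf{ccc}_n$ to be

$$Эx.\exists\vec w.\big(\pi(w_1)=x\wedge Эz.S(\vec w,z)\big)\ \to\ \exists\vec w.\exists\vec w'.\big(\pi(w_1)\neq\pi(w'_1)\wedge Эz.(S(\vec w,z)\wedge S(\vec w',z))\big).$$

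**Proposition 2.1.** *The sentence $\mathsf{ccc}_n$ is valid, but is not derivable from the Fubini axioms.*

For the proof we use *weak structures*. These are first-order structures equipped with a family of subsets called *thick*. The formula $Эx.P$ says that $P$ defines a thick set, and $И$ is interpreted dually. First-order reasoning is sound in every weak structure.

**A homogeneous structure.** Consider the finite structures in which $\pi\circ\pi=\pi$, including the empty one. Call the fixed points of $\pi$ *points*, and the other elements *codes*. We allow $S(\vec w,z)$ only if $z$ is a point and $w_1,\dots,w_n$ are distinct codes with the same image under $\pi$.

This class is closed under substructures. Two of its members can be amalgamated over a common substructure by taking their union and adding no $S$-tuples. The class therefore has a countable homogeneous Fraïssé limit $M$, into which every member embeds [6, §7.1].

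Below, $B$ and $D$ range over finite substructures of $M$, and $\langle\cdot\rangle$ denotes closure under $\pi$. Amalgamation and homogeneity give the following property.

> If $B\subseteq D_1\cap D_2$, then some automorphism $\theta$ fixes $B$ pointwise, satisfies $\theta D_1\cap D_2=B$, and is such that every $S$-tuple in $\theta D_1\cup D_2$ lies within $\theta D_1$ or within $D_2$.

We say that $\theta$ *moves $D_1$ away from $D_2$ over $B$*.

Let $E$ be a set of points, and put

$$\mathrm{ind}_B(v)=\{\pi(w_1):\vec w\in B^n\text{ and }S(\vec w,v)\}.$$

An element $v$ is *$E$-generic over $B$* if it is a point outside $B$ and $\mathrm{ind}_B(v)$ contains at most one member of $E$. Such elements exist: move any point away from $B$ over $\emptyset$. We say that $B$ *supports* $X\subseteq M$ if $X$ is preserved by all automorphisms fixing $B$ pointwise.

**Lemma 2.2.** *If $B$ supports $X$ and $B\subseteq D$, then $X$ contains an $E$-generic element over $B$ if and only if it contains one over $D$.*

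**Proof.** An element generic over $D$ is generic over $B$. Conversely, let $v\in X$ be generic over $B$, and let $\theta$ move $B\cup\{v\}$ away from $D$ over $B$. Then $\theta v\in X\setminus D$ and $\mathrm{ind}_D(\theta v)=\mathrm{ind}_B(v)$. ∎

Call $X$ *$E$-thick* if it has a support $B$ and contains an $E$-generic element over $B$. By the lemma, the choice of support does not matter. This defines a weak structure $M_E$. We write $M_*$ when $E$ is the set of all points.

Suppose that the automorphisms fixing $B$ pointwise preserve $E$, and expand $M_E$ by any relations that they preserve. These automorphisms preserve thickness, and so by induction they preserve the truth of all formulae. Hence:

$$\text{a set defined with parameters }\vec c\text{ is supported by }\langle B,\vec c\rangle.\tag{1}$$

**Proof of Proposition 2.1.** In a totally Borel structure, the antecedent of $\mathsf{ccc}_n$ provides uncountably many $x$, each with a non-small Borel set $\{z:S(\vec w,z)\}$ where $\pi(w_1)=x$. By the countable chain condition, two of these sets have a non-small intersection. So $\mathsf{ccc}_n$ is valid.

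The Fubini axioms hold in $M_*$. Any symbols other than $\pi$ and $S$ can be given interpretations definable from a parameter, so they do not affect the argument. Axioms (F1) and (F2) are immediate, and (F3) and (F4) follow by taking a common support.

For (F5), let $B$ be generated by the parameters. Then $Эx.Эy.P$ holds exactly when $P(u,v)$ holds for some $u$ generic over $B$ and some $v$ generic over $B\cup\{u\}$. Since $u$ is not a code, $\mathrm{ind}_{B\cup\{u\}}(v)=\mathrm{ind}_B(v)$. So the requirement is that $u$ and $v$ are distinct and both generic over $B$, which is symmetric.

Finally, $\mathsf{ccc}_n$ fails in $M_*$. For each point $x$ there are $\vec w$ and $z\neq x$ with $\pi(w_1)=x$ and $S(\vec w,z)$. This $z$ is generic over $\langle\vec w\rangle$, so the antecedent holds. If $\pi(w_1)\neq\pi(w'_1)$, then no $z$ satisfying both $S(\vec w,z)$ and $S(\vec w',z)$ is generic over $\langle\vec w,\vec w'\rangle$. So the consequent fails. ∎

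What the axioms lack is a way to treat the witness $\vec w$ as a function of $x$, and then to sample $x$ twice while keeping $z$ fixed.

## 3 A Sequent Calculus with Two Freshness Conditions

This section introduces a calculus that provides both missing operations. It also states the main theorems, whose proofs occupy the remaining sections.

### 3.1 Names, witnesses and inference rules

Fix a countably infinite set of *names* $a,b,c,\dots$, and countably infinitely many *witness symbols* $h$ of each arity $m\geq0$. From now on, a *parameter* is a name or an expression $h(a_1,\dots,a_m)$ whose arguments are distinct names. Parameters may be used as constants in terms. In particular, variables never occur under a witness symbol.

A term or formula is *closed* if it has no free variables. A *sentence* is a closed formula without parameters. We write $a\mathrel{\#}P$ when $a$ does not occur in $P$, not even under a witness symbol, and similarly for terms and sets of formulae.

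A *sequent* $\Gamma$ is a finite set of closed formulae, read disjunctively. A comma denotes union, and $\overline\Gamma$ is the set of negations of members of $\Gamma$. The rules of AE1 are in Figure 1, where $s$ and $t$ are closed terms.

$$\frac{}{\Gamma,\alpha,\overline\alpha}\,(\text{identity})\qquad\frac{\Gamma,P\qquad\Gamma,Q}{\Gamma,P\wedge Q}\,(\text{and})\qquad\frac{\Gamma,P_i}{\Gamma,P_1\vee P_2}\,(\text{or})$$

$$\frac{\Gamma,P[h(\vec a)/x]}{\Gamma,\forall x.P}\,(\text{all})\qquad\frac{\Gamma,P[t/x]}{\Gamma,\exists x.P}\,(\text{select})$$

$$\frac{\Gamma,P[a/x]}{\Gamma,Иx.P}\,(\text{new})\qquad\frac{\Gamma,P[a/x]}{\Gamma,Эx.P}\,(\text{wen})\qquad\frac{\Gamma,\Gamma[b/a]}{\Gamma}\,(\text{copy})$$

$$\frac{}{\Gamma,a\neq t}\,(\text{distinct})\qquad\frac{\Gamma,t\neq t}{\Gamma}\,(\text{refl})\qquad\frac{\Gamma,\overline\alpha[t/x]}{\Gamma,s\neq t,\overline\alpha[s/x]}\,(\text{replace})$$

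| Rule | Side condition |
|---|---|
| *all* | $h$ does not occur in the conclusion, and $\vec a$ contains every name in $P$ |
| *new* | $a\mathrel{\#}\Gamma$ and $a\mathrel{\#}P$ |
| *wen* | $a\mathrel{\#}P$ |
| *copy* | $b\mathrel{\#}\Gamma$ and $b$ is different from $a$ |
| *distinct* | $a\mathrel{\#}t$ |

*Figure 1. The rules of AE1.*

We write $\vdash\Gamma$ when $\Gamma$ has a proof. The formulae displayed beside $\Gamma$ in a conclusion are *principal*. The $h$ of *all*, the $a$ of *new* and the $b$ of *copy* are *eigensymbols*. Every formula in a proof of a sentence is either a co-atom or an instance of a subformula of that sentence.

**Proposition 3.1 (Reflexivity).** *For all $\Gamma$ and closed $P$, we have $\vdash\Gamma,P,\overline P$.*

The proof is by induction on $P$. Reading upwards, apply *and* before *or*, *all* before *select*, and *new* before *wen*.

### 3.2 How to read the rules

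**The nominal pair.** The rule *new* asks for a name fresh for the whole sequent, whereas *wen* accepts any name fresh for its own formula. If *new* had the weaker condition, we could prove $Эx.P\to Иx.P$, and the quantifier would be self-dual. That implication fails when $P$ is $x<\frac12$.

**Fubini's theorem.** No rule is needed for (F5), since names are unordered. To prove $Иx.Иy.\overline P,\ Эy.Эx.P$, create two names with *new* and then use them with *wen* in the opposite order.

**Witnesses and copying.** The parameter $h(\vec a)$ records which names a counterexample may depend on. Let $G$ be the consequent of $\mathsf{ccc}_1$. The rules *or*, *new* and *all* reduce $\mathsf{ccc}_1$ to

$$\pi(h(a))\neq a,\quad\overline{S(h(a),c)},\quad G.$$

Copying $a$ to $b$ adds $\pi(h(b))\neq b$ and $\overline{S(h(b),c)}$. Now select $h(a)$ and $h(b)$ in $G$, and apply *and*. In the first branch, *replace* produces $a\neq\pi(h(b))$, and *distinct* applies. In the second branch, $c$ is fresh for both witnesses, so *wen* applies with $c$, followed by *and* and *identity*. Thus $\vdash\mathsf{ccc}_1$.

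### 3.3 Cut elimination and the other main results

**Theorem 3.2 (Cut elimination).** *If $\vdash\Gamma,P$ and $\vdash\Gamma,\overline P$, then $\vdash\Gamma$.*

**Theorem 3.3 (Soundness and completeness).** *Let $T$ be a set of sentences and $P$ a sentence. Under either reading of "small", $P$ holds in every totally Borel model of $T$ if and only if $\vdash\overline{T_0},P$ for some finite $T_0\subseteq T$.*

A *schema* is a formula built from variables, equality and relation letters. An *instance* substitutes formulae for the relation letters, and these formulae may have further free variables not occurring in the schema. For example, (F5) consists of the instances of $Эx.Эy.R(x,y)\to Эy.Эx.R(x,y)$, a schema in two variables.

**Theorem 3.4 (No bounded axiomatisation).** *For every $k$, the valid sentence $\mathsf{ccc}_{k+1}$ is not derivable in first-order logic from the instances of all valid schemata in at most $k$ variables. In particular, no finite set of valid schemata is complete.*

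## 4 Splitting and the Elimination of Cut

The obstacle to cut elimination is the gap between the two freshness conditions. One premise of a cut may prove $P[b/x]$ for an entirely fresh $b$, while the other uses $\overline P[a/x]$ for a name $a$ that occurs elsewhere. Substituting $a$ for $b$ could violate side conditions. The splitting lemma avoids this substitution by using *copy* to absorb $b$.

### 4.1 Technical lemmas on names and witnesses

**Lemma 4.1 (Renaming and weakening).**

1. *Proofs are preserved by permutations of names and by arity-preserving permutations of witness symbols.*
2. *If $\Gamma$ has a proof, then $\Gamma,\Delta$ has a proof of no greater height.*

**Proof.** Part 1 is immediate from the rules. It allows the eigensymbol of the last rule to be chosen outside any given finite set, without changing the conclusion or the height.

Part 2 follows by induction on height, choosing eigensymbols outside $\Delta$. In the case of *copy*, weaken the premise by $\Delta,\Delta[b/a]$. ∎

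**Lemma 4.2 (Copying several names).** *Let $c_1,\dots,c_m,d_1,\dots,d_m$ be distinct names, with each $d_i\mathrel{\#}\Gamma$. If $\vdash\Gamma,\Gamma[\vec d/\vec c]$, then $\vdash\Gamma$.*

**Proof.** Put $\Gamma_0=\Gamma$ and $\Gamma_i=\Gamma_{i-1}\cup\Gamma_{i-1}[d_i/c_i]$. Then $\Gamma_m$ contains $\Gamma,\Gamma[\vec d/\vec c]$, so it is provable by weakening. Apply *copy* $m$ times. ∎

Let $\vec d$ be a list of distinct names. A *$\vec d$-substitution* $\sigma$ assigns a pair $(\vec e,t)$ to each of finitely many witness symbols $h$. Here $\vec e$ is a list of distinct names outside $\vec d$, of length the arity of $h$, and $t$ is a closed term whose names lie in $\vec e,\vec d$. On expressions containing no name from $\vec d$, it acts by replacing each $h(\vec a)$ with $t[\vec a/\vec e]$.

**Lemma 4.3 (Substitution).** *If $\vdash\Gamma$, no name from $\vec d$ occurs in $\Gamma$, and $\sigma$ is a $\vec d$-substitution, then $\vdash\Gamma\sigma$.*

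**Proof.** By renaming, assume that the proof mentions no name from $\vec d$. We use induction on such proofs, for all $\sigma$ at once.

Applying $\sigma$ to an expression introduces no names other than those in $\vec d$. It also commutes with the renaming $[b/a]$ of any instance of *copy* in the proof. Hence it preserves every rule instance, with its side condition, except possibly instances of *all*.

Suppose that *all* infers $\Delta,\forall x.P$ using $h(\vec a)$. Since $h$ is absent from this conclusion, we may redefine $\sigma$ at $h$ so that $h(\vec a)$ becomes $h'(\vec a,\vec d)$, where $h'$ does not occur in $(\Delta,\forall x.P)\sigma$. The induction hypothesis gives $\vdash\Delta\sigma,(P\sigma)[h'(\vec a,\vec d)/x]$. Every name in $P\sigma$ lies in $\vec a,\vec d$, so *all* applies. ∎

### 4.2 Splitting for the negative connectives

A formula is *negative* if its root is $\wedge$, $\forall$ or $И$. It is *positive* if it is an atom or its root is $\vee$, $\exists$ or $Э$. Negative formulae have the following *components*.

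- The components of $P\wedge Q$ are $P$ and $Q$.
- The components of $\forall x.P$ are the formulae $P[t/x]$ with $t$ closed.
- The components of $Иx.P$ are the formulae $P[a/x]$ with $a\mathrel{\#}P$.

Thus *or*, *select* and *wen* infer $\Gamma,\overline N$ from $\Gamma,\overline C$, where $C$ is a component of $N$. Being a component is preserved by permutations of names.

In the next two proofs we assume that each premise of the last rule contains its conclusion, as Lemma 4.1 permits. Unless the rule is *copy*, each premise then consists of the conclusion and one *added* formula.

**Lemma 4.4 (Splitting).** *Let $C_i$ be a component of $N_i$ for $1\leq i\leq m$, where the $N_i$ need not be distinct. If $\vdash\Gamma,N_1,\dots,N_m$, then $\vdash\Gamma,C_1,\dots,C_m$.*

**Proof.** We use induction on the height of the proof. Write $\Sigma$ for $\Gamma,C_1,\dots,C_m$. Choose any eigensymbol of the last rule to be fresh for $\Sigma$, and for the terms and names used to form the $C_i$. If the last rule has no premises, then its principal formulae are literals. They lie in $\Gamma$, so the same rule proves $\Sigma$.

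**A. The case for *copy*.** The renaming $[b/a]$ acts as a transposition on all the formulae involved, so $C_i[b/a]$ is a component of $N_i[b/a]$. Apply the induction hypothesis to all $2m$ pairs, with context $\Gamma,\Gamma[b/a]$. This gives $\vdash\Sigma,\Sigma[b/a]$, and *copy* gives $\vdash\Sigma$.

For every other rule, the induction hypothesis with context $\Gamma,A$ gives $\vdash\Sigma,A$ for each added formula $A$.

**B. Commutative cases.** If all principal formulae lie in $\Gamma$, apply the same rule to obtain $\vdash\Sigma$.

**C. Principal cases.** Otherwise the principal formula is some $N_i$.

*C.1.* If $N_i$ is a conjunction, then one of the added formulae is $C_i$, which lies in $\Sigma$. So $\vdash\Sigma$.

*C.2.* Let $N_i=Иx.P$ and $C_i=P[a/x]$ with $a\mathrel{\#}P$. The added formula is $P[b/x]$ for a fresh $b$, and this equals $C_i[b/a]$. Weakening gives $\vdash\Sigma,\Sigma[b/a]$, and *copy* gives $\vdash\Sigma$.

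*C.3.* Let $N_i=\forall x.P$ and $C_i=P[t/x]$. We have $\vdash\Sigma,P[h(\vec a)/x]$, where $h$ occurs in neither $\Sigma$ nor $P$. Let $\vec c$ list the names of $t$ outside $\vec a$, and let $\vec d$ be a list of fresh names of the same length. Apply Lemma 4.3, assigning $(\vec a,t[\vec d/\vec c])$ to $h$, to obtain

$$\vdash\Sigma,\ P\big[t[\vec d/\vec c]/x\big].$$

The names of $P$ lie in $\vec a$, so none lies in $\vec c$. The last formula is therefore $C_i[\vec d/\vec c]$. Weakening and Lemma 4.2 give $\vdash\Sigma$. ∎

### 4.3 Eliminating a cut

**Proof of Theorem 3.2.** We use induction on the *rank* $r$ of $P$, which is its number of connectives and quantifiers. One of $P$ and $\overline P$ is positive, so it suffices to prove the following claim.

> Let $\Pi$ be a finite set of positive formulae of rank $r$, with $\vdash\Gamma,\overline Q$ for every $Q\in\Pi$. If $\vdash\Gamma,\Pi$, then $\vdash\Gamma$.

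We prove the claim by an inner induction on the height of the proof of $\Gamma,\Pi$. Note that $\Pi$ contains no co-atoms.

If the last rule is *distinct*, then it also proves $\Gamma$. If it is *identity* on $\alpha$, then $\overline\alpha\in\Gamma$. Either $\alpha\in\Gamma$ and *identity* proves $\Gamma$, or $\alpha\in\Pi$ and the hypothesis $\vdash\Gamma,\overline\alpha$ is the desired conclusion.

Suppose that the last rule is *copy*, with premise $\Gamma,\Gamma[b/a],\Pi,\Pi[b/a]$. Renaming gives $\vdash\Gamma[b/a],\overline Q[b/a]$ for each $Q\in\Pi$. After weakening, the inner hypothesis applies to the set $\Pi\cup\Pi[b/a]$ in the context $\Gamma,\Gamma[b/a]$. Hence $\vdash\Gamma,\Gamma[b/a]$, and *copy* gives $\vdash\Gamma$.

For any other rule, weakening and the inner hypothesis give $\vdash\Gamma,A$ for each added formula $A$. If all principal formulae lie in $\Gamma$, apply the rule again. Otherwise the rule is *or*, *select* or *wen*, its principal formula is some $Q\in\Pi$, and $\overline A$ is a component of $\overline Q$. Lemma 4.4 turns $\vdash\Gamma,\overline Q$ into $\vdash\Gamma,\overline A$. As $A$ has rank less than $r$, the outer hypothesis gives $\vdash\Gamma$. ∎

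## 5 Names as Generic Points: Soundness and Completeness

This section proves Theorem 3.3, treating measure and category together.

### 5.1 Soundness of the rules

We use two classical facts [8].

- **Fubini and Kuratowski–Ulam.** A Borel set $X\subseteq I^m\times I^l$ is small if and only if its section $X_u$ is small for all but a small set of $u$. The one-point space $I^0$ is not small.
- **Selection.** For Borel $X\subseteq I^m\times I$ there is a Borel $f:I^m\to I$ such that, for all but a small set of $u$, either $X_u$ is empty or $f(u)\in X_u$. Indeed, the Jankov–von Neumann theorem gives a selector that is Lebesgue and Baire measurable, and this agrees with a Borel function outside a small set.

Fix a totally Borel structure, and interpret the witness symbols by Borel functions. Given a finite set $V$ of names containing those of $\Gamma$, let $F(\Gamma)\subseteq I^V$ be the set of assignments making every member of $\Gamma$ false. This set is Borel, and whether it is small does not depend on $V$. Call $\Gamma$ *refutable* if $F(\Gamma)$ is not small for some interpretation of the witness symbols.

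**Lemma 5.1.** *No provable sequent is refutable.*

**Proof.** We show that a rule with a refutable conclusion has a refutable premise. For *identity*, *and*, *or*, *select*, *refl* and *replace*, any assignment falsifying the conclusion falsifies some premise. The remaining rules are as follows.

- *distinct.* Every section of $F(\Gamma,a\neq t)$ in coordinate $a$ has at most one element, so this set is small.
- *new.* Each assignment falsifying the conclusion has a non-small set of extensions to $a$ falsifying the premise.
- *wen.* An assignment falsifying the conclusion but not the premise makes $P[a/x]$ true and $Эx.P$ false. Since $a\mathrel{\#}P$, the set of such assignments has small sections in coordinate $a$, and so is small.
- *copy.* Let $u$ range over assignments to the names other than $a$ and $b$. If $F(\Gamma)$ is not small, then $F(\Gamma)_u$ is non-small for a non-small set of $u$. For these $u$, the section for the premise is $F(\Gamma)_u\times F(\Gamma)_u$, which is not small.
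- *all.* The values of $(\vec a,x)$ falsifying $P$ form a Borel set. Reinterpret $h$ by a Borel selector for this set. The conclusion is unaffected, and all but a small set of its falsifying assignments now falsify the premise. ∎

If the structure satisfies $T$ but not $P$, then each sequent $\overline{T_0},P$ is refutable. This proves the soundness half of Theorem 3.3.

### 5.2 Growing a continuum of names

Fix a set $T$ of sentences. Call a finite set $\Phi$ of closed formulae *consistent* if there is no finite $T_0\subseteq T$ with $\vdash\overline{T_0},\overline\Phi$. Assuming that $\emptyset$ is consistent, we construct a totally Borel model of $T$. Applying this to $T\cup\{\overline P\}$ gives completeness.

Consistency is preserved by taking subsets and by permuting names. It is also preserved by each of the following steps.

- (C1) Adding a suitable one of $P$ and $\overline P$. This uses Theorem 3.2.
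- (C2) Adding $P[h(\vec a)/x]$, where $\exists x.P\in\Phi$, $h$ is fresh and $\vec a$ lists the names of $P$. This uses *all*.
- (C3) Adding $P[c/x]$, where $Эx.P\in\Phi$ and $c$ is fresh. This uses *new*.
- (C4) Adding $\Phi[b/a]$, where $b$ is fresh. This uses *copy*, and the fact that $T$ contains no names.

Identify the names with the finite binary strings, and put $V_n=\{0,1\}^n\setminus\{0^n\}$. List the closed formulae as $P_0,P_1,\dots$, with each appearing infinitely often. We define numbers $n_0<n_1<\cdots$ and consistent sets $\Phi_k$ with names in $V_{n_k}$, starting from $n_0=0$ and $\Phi_0=\emptyset$. Stage $k$ has two parts.

**Deciding.** Consider in turn the finitely many formulae $Q$ obtained by renaming the names of $P_k$ injectively into $V_{n_k}$. Add $Q$ or $\overline Q$ by (C1). If the set now contains $Q$, and $Q$ begins with $\exists$ or $Э$, add a witness by (C2) or (C3). Choose the new names $c_1,\dots,c_j$ outside $V_{n_k}$. Call the resulting set $\Psi_k$.

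**Branching.** Choose $n_{k+1}>n_k$ so that $V_{n_{k+1}}$ contains distinct extensions $c'_1,\dots,c'_j$ of $0^{n_k}$. A *lift* is a map sending each $c_i$ to $c'_i$, and each $a\in V_{n_k}$ to an extension of $a$ of length $n_{k+1}$. Let $\Phi_{k+1}$ be the union of the images of $\Psi_k$ under all lifts.

To see that $\Phi_{k+1}$ is consistent, first rename $\Psi_k$ by the lift that pads each $a$ with zeros. Then, for each $a$ and each other extension $b$ of $a$ of length $n_{k+1}$, use (C4) to copy the padded name to $b$. The result is consistent and contains $\Phi_{k+1}$.

**Passing to the limit.** Let $\Omega=\{0,1\}^{\mathbb N}\setminus\{0^{\mathbb N}\}$, with the product topology and the coin-tossing measure. An *$\Omega$-formula* is a closed formula with elements of $\Omega$ in place of names, and similarly for terms and sequents. An $\Omega$-sequent is provable if it becomes so after an injective renaming into ordinary names.

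Let $P{\restriction}n$ be obtained by truncating the names of $P$ to length $n$. We regard it as defined only when these truncations are distinct and lie in $V_n$, which holds for all large $n$. By construction, $P{\restriction}n_k\in\Psi_k$ implies $P{\restriction}n_{k+1}\in\Phi_{k+1}$. Let $H$ be the set of $\Omega$-formulae $P$ such that $P{\restriction}n_k\in\Phi_k$ for some $k$, and hence for all larger $k$.

**Lemma 5.2.**

1. *$H$ contains exactly one of $P$ and $\overline P$, for each $\Omega$-formula $P$.*
2. *$H$ includes $T$ and meets every provable $\Omega$-sequent.*
3. *If $\exists x.P\in H$, then $P[t/x]\in H$ for some $\Omega$-term $t$.*
4. *If $Эx.P\in H$, then $P[\xi/x]\in H$ for all $\xi$ in some non-empty open subset of $\Omega$.*

**Proof.** For each $P$, there are infinitely many stages $k$ at which $P{\restriction}n_k$ is considered. So $H$ contains $P$ or $\overline P$.

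Every finite subset of $H$ truncates into some $\Phi_k$, which is consistent. By Proposition 3.1, $H$ therefore contains neither a formula together with its negation, nor the negation of a member of $T$. Nor does it contain $\overline\Gamma$ for a provable $\Gamma$. This proves parts 1 and 2.

For parts 3 and 4, take a stage $k$ at which the truncation of the given formula lies in $\Phi_k$ and is considered. In part 3, the witness added by (C2) is the truncation of the required term. In part 4, suppose that (C3) uses the name $c_i$. Then $(P[\xi/x]){\restriction}n_{k+1}\in\Phi_{k+1}$ for every $\xi$ extending $c'_i$. ∎

### 5.3 The Borel model

For $\Omega$-terms, put $s\sim t$ when $(s=t)\in H$. The sequents $t=t$ and $s\neq t,\overline\alpha[s/x],\alpha[t/x]$ are provable. So, by Lemma 5.2, $\sim$ is a congruence that respects the atoms in $H$. Let $\mathcal A$ be the quotient structure, in which an atom is true when it lies in $H$.

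By *distinct*, $\Omega$ embeds in $\mathcal A$. Call a subset of $\mathcal A$ small when its intersection with $\Omega$ is small in $\Omega$.

**Lemma 5.3 (Truth).** *An $\Omega$-formula holds in $\mathcal A$ if and only if it lies in $H$.*

**Proof.** By Lemma 5.2(1), it suffices to show that members of $H$ are true. We use induction on rank. Literals are immediate.

If $N$ is negative with component $C$, then $\vdash\overline N,C$. So $N\in H$ implies $C\in H$. This settles $\wedge$ and $\forall$. It also settles $И$, since $Иx.P\in H$ then makes $P$ true at all but finitely many elements of $\Omega$.

For disjunction, use the provable sequent $\overline P\wedge\overline Q,P,Q$. For $\exists$ and $Э$, use parts 3 and 4 of Lemma 5.2, noting that non-empty open sets are not small. ∎

**Lemma 5.4.** *There is an isomorphism from $\mathcal A$ to a totally Borel structure that preserves and reflects smallness.*

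**Proof.** An $\Omega$-term is determined by one of countably many shapes and a tuple of distinct names. So the $\Omega$-terms form a standard Borel space. For a parameter-free formula $P(\vec x)$, the condition $P(\vec t\,){\restriction}n_k\in\Phi_k$ depends only on the shapes of the terms, the equalities between their names, and finitely many digits. Hence $\{\vec t:P(\vec t\,)\in H\}$ is Borel. In particular, $\sim$ is Borel.

We next find a Borel set of representatives. Fix a countable dense set $\Omega_0\subseteq\Omega$, and let the *core* of a term be its set of names outside $\Omega_0$. Suppose that $s\sim t$ is witnessed in $\Phi_k$. In $t$, replace each name of its core that is absent from $s$ by an element of $\Omega_0$ with the same first $n_k$ digits. The truncated equation is unchanged. So we obtain an equivalent term whose core is the intersection of the two cores. Consequently each equivalence class has a least core.

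The *pattern* of a term is obtained by replacing the elements of its core, in lexicographic order, by placeholders $1,\dots,m$. Enumerate the countably many patterns. From each class, choose the term with least core and, subject to that, earliest pattern. Let $R$ be the set of chosen terms. A term lies in $R$ exactly when it is equivalent to no term obtained by filling a pattern with a proper subset of its core, or an earlier pattern with its whole core. This is a countable conjunction of Borel conditions, so $R$ is Borel.

Identify $\mathcal A$ with $R$. By Lemma 5.3, all its definable relations are Borel. The embedding of $\Omega$ is injective and has a Borel graph, so it is a Borel isomorphism onto a Borel subset of $R$ [8].

Finally, let $Z\subseteq I$ be the union of the middle-thirds Cantor set and the dyadic rationals. Let $Y\subseteq\Omega$ consist of the binary expansions of the points of $I\setminus Z$. Both $Z$ and $\Omega\setminus Y$ are small and uncountable, and binary expansion is a measure-preserving homeomorphism between $I\setminus Z$ and $Y$. Extend it by any Borel isomorphism between the uncountable standard Borel spaces $Z$ and $R\setminus Y$ [8]. Transporting $\mathcal A$ along this bijection gives the required structure. ∎

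Since $T\subseteq H$, this structure is a model of $T$. This completes the proof of Theorem 3.3.

## 6 No Bounded Set of Schemata is Complete

We return to the weak structures of Section 2.2. When $E$ is finite, $M_E$ satisfies every valid sentence. A schema with few variables cannot tell such a structure apart from $M_*$.

**Lemma 6.1.** *Let $B$ be a finite substructure of $M$, and let $E$ be its set of points. Expand $M_E$ by any relations preserved by the automorphisms fixing $B$ pointwise. Then every sentence provable in AE1 holds in the expansion.*

**Proof.** Throughout, generic means $E$-generic. Let $U$ be a finite set of parameters that contains every name occurring in its members. For a map $\rho:U\to M$ and a name $a\in U$, put

$$D=\langle B,\rho(U)\rangle\qquad\text{and}\qquad D_a=\big\langle B,\{\rho(u):u\in U,\ a\mathrel{\#}u\}\big\rangle.$$

Call $\rho$ *good* if $\rho(a)$ is generic over $D_a$ for each name $a\in U$. Restrictions of good maps are good. Good maps can also be extended in two ways.

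**(i) Adding a name.** A new name may take any value generic over $D$. That value is a point outside $D$, so the old names remain generic.

**(ii) Adding a witness.** Let $h(\vec a)\notin U$, with $\vec a\subseteq U$. Let $B'$ be generated by $B$ and the values of those parameters whose names all lie in $\vec a$. Given any $v\in M$, let $\theta$ move $\langle B',v\rangle$ away from $D$ over $B'$, and assign $\theta v$ to $h(\vec a)$.

For a name $c\in\vec a$, the set $D_c$ is unchanged. For any other name $c$, we have $B'\subseteq D_c$, so $\rho(c)\in D\setminus B'$. The elements newly added to $D_c$ lie outside $D$. No $S$-tuple in $D\cup\langle\theta v\rangle$ contains both $\rho(c)$ and one of them. So the extension is good.

We now show that, if a good map falsifies every formula in the conclusion of a rule, then some good map does so for a premise. This suffices, since the empty map is good. First restrict $\rho$ to the parameters and names of the conclusion.

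The cases *identity*, *and*, *or*, *select*, *refl* and *replace* are immediate, using (i) and (ii) to give values to any new parameters. The other cases use property (1).

- *distinct.* The value of $t$ lies in $D_a$, whereas $\rho(a)$ does not. So the conclusion is not falsified.
- *new.* The set defined by $\overline P$ is thick and supported by $D$. It contains an element generic over $D$, which we assign to $a$ by (i).
- *wen.* Add $a$ by (i) if necessary. The set defined by $P$ is supported by $D_a$ and is not thick. So it does not contain $\rho(a)$.
- *all.* Add any missing names of $\vec a$ by (i). Then apply (ii) to a counterexample $v$ to $P$. Since $\theta$ fixes $B$ and the values of the parameters of $P$, the element $\theta v$ is also a counterexample.

For *copy*, we may assume $a\in U$. Let $\theta$ move $D$ away from $D$ over $D_a$, and put $\rho(u[b/a])=\theta\rho(u)$ for $u\in U$. This agrees with the old values when $a\mathrel{\#}u$. It falsifies $\Gamma[b/a]$ because $\theta$ preserves truth. It remains to check that the extended map is good.

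The value $\rho(a)$ must be generic over $\theta D$. It lies in $D\setminus D_a$, so it is outside $\theta D$, and $\mathrm{ind}_{\theta D}(\rho(a))=\mathrm{ind}_{D_a}(\rho(a))$. Symmetrically, $\rho(b)$ is generic over $D$.

For any other name $c$, the value $v=\rho(c)$ must be generic over $D_c\cup\theta D_c$. Since $v\in D_a$, we have $\theta v=v$, so $v$ lies in neither set. The automorphism $\theta$ fixes $D\cap\theta D$ pointwise, so $D_c\cup\theta D_c$ meets $D$ in $D_c$ and meets $\theta D$ in $\theta D_c$. Every $S$-tuple in $D\cup\theta D$ lies within one of these two structures. Hence

$$\mathrm{ind}_{D_c\cup\theta D_c}(v)=\mathrm{ind}_{D_c}(v)\cup\theta\big(\mathrm{ind}_{D_c}(v)\big).$$

As $\theta$ fixes $E$ pointwise, this set contains the same members of $E$ as $\mathrm{ind}_{D_c}(v)$. So $v$ is still generic. ∎

Only this final step fails for $M_*$. Hence $\mathsf{ccc}_n$ has no proof without *copy*, and that rule cannot be dropped from AE1.

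**Proof of Theorem 3.4.** Take $n=k+1$. Since $\mathsf{ccc}_n$ fails in $M_*$, it suffices to show that $M_*$ satisfies every instance of a valid schema $\Theta$ in at most $k$ variables.

Fix an instance, and fix values for its additional free variables. Let $B$ be the substructure that these values generate, and let $E$ be its set of points. The substituted formulae define relations $\vec R$ in $M_*$, which are preserved by the automorphisms fixing $B$ pointwise. We must show that $\Theta$ holds in $(M_*,\vec R)$.

By Theorem 3.3, the universal closure of $\Theta$ is provable. By Lemma 6.1, it holds in $(M_E,\vec R)$. We show by induction that every subformula of $\Theta$ defines the same relation in these two weak structures. Only the cases for $Э$ and its dual need an argument.

Let $X$ be the set defined, in both structures, by $Q(x,\vec c)$, where $\vec c$ has at most $k$ entries. Then $D=\langle B,\vec c\rangle$ supports $X$. Every code in $D\setminus B$ is among $\vec c$. Since $n>k$, any $n$ distinct codes in $D$ include one from $B$. If they have a common image under $\pi$, that image therefore lies in $E$.

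It follows that $\mathrm{ind}_D(v)\subseteq E$ for every $v$. So the two notions of genericity over $D$ coincide, and $X$ is thick in one structure exactly when it is thick in the other. ∎

## 7 Conclusion

This paper makes two contributions to the logic of measure and category. It gives a complete sequent calculus with syntactic cut elimination, and it shows that no finite list of schemata is complete. The calculus rests on keeping apart the two freshness conditions that a self-dual nominal quantifier identifies. The *copy* rule serves three purposes: it closes the gap between those conditions in splitting, it proves the countable chain condition, and it expands each name into a set of positive measure in the completeness proof.

Several problems remain. Regarding axiomatisations, Theorem 3.4 does not cover schemata whose variables stand for tuples of arbitrary length, and we do not know whether finitely many of those suffice. Regarding other quantifiers, "for all but countably many" violates (F5), which suggests a variant of AE1 with ordered names for Keisler's logic. Finally, the measure and category quantifiers do not commute with each other, and our model construction does not extend to a logic containing both.
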